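\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lu}{\mathbf{L^1}}
\newcommand{\Lloc}{\mathbf{L^1_{loc}}}
\newcommand{\OO}{\mathcal{O}(1)\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\tilde u}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\sgn}{sgn}

\title{Hyperbolic Balance Laws with a Discontinuous Monotone Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider genuinely nonlinear $2\times2$ balance laws whose source contains an arbitrary bounded maximal monotone graph. Under a subcharacteristic condition we prove existence, uniqueness and $\Lu$ Lipschitz dependence of entropy solutions, locally in time, for data with locally small variation. No constant depends on the graph. In particular, the one dimensional Savage--Hutter model with Coulomb friction is well posed in a class of solutions that contains shocks.

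\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35L65, 35R70, 76T25

\medskip
\noindent\textit{Key words and phrases:} Balance Laws, Coulomb Friction, Glimm Scheme, $\Lu$ Stability.
\end{abstract}

\section{Introduction}

We study the Cauchy problem for $2\times2$ systems of the type
\begin{equation}\label{eq:main}
\partial_t u+\partial_x f(u)\in g(x,u)-\mu(x)\,\beta\big(\varphi(u)\big)\,e(u),
\end{equation}
where $\beta$ is a \emph{maximal monotone graph}, $\varphi$ is a scalar function and $e$ is a vector field. The leading example is dry friction: $\varphi$ is a velocity and $\beta=\Sign$, with $\Sign(0)=[-1,1]$. This term appears in the Savage--Hutter model of granular avalanches~\cite{SH}. Its discontinuity is essential, since it is what keeps a pile at rest on a slope.

For that model, Gwiazda~\cite{Gw} constructed entropy solutions in one space dimension by vanishing viscosity. Feireisl, Gwiazda and \'Swierczewska-Gwiazda~\cite{FGS} proved uniqueness as long as a Lipschitz solution exists. To our knowledge, $\BV$ bounds, uniqueness and continuous dependence have remained open once shocks are present. The $\BV$ theory of balance laws~\cite{AGG,AG,CG,CP,DH} requires a source that is Lipschitz in $u$, and its estimates degenerate as the Lipschitz constant grows. Here we obtain all three properties, for every bounded graph.

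With frozen coefficients, the friction term does not increase a suitable $\Lu$ distance. However, it turns waves of one family into waves of the other at an unbounded rate. Neither Glimm's interaction potential~\cite{Gl} nor the weights in the stability functional of~\cite{BLY,LY} are monotone under such conversions. We overcome this in three steps.
\begin{enumerate}[\it i)]
\item In Glimm's scheme with mesh $h$, we apply the source only at the steps in which the two families cross. Then the part of a wave that exceeds a fixed multiple of $h$, its \emph{steep part}, is damped but never converted.
\item We build the stability functional on the steep parts, using the same transversal weight for both families. Conversions are then harmless when the two solutions have nearly the same distribution of waves.
\item By compactness, among sufficiently many solutions there are always two with this property. This is enough to bound the Lipschitz constant for all pairs.
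\end{enumerate}

\medskip

Let $\Omega\subseteq\R^2$ be a neighborhood of the origin. Our assumptions are the following.
\begin{description}
\item[(F)] $f\colon\Omega\to\R^2$ is smooth and strictly hyperbolic, and both fields are genuinely nonlinear. The eigenvalues are $\lambda_1<\lambda_2$, with dual bases of eigenvectors $r_i$, $l_i$. After rescaling $x$, we have $|\lambda_i|<1/2$.
\item[(G)] $g\colon\R\times\Omega\to\R^2$ is bounded, and Lipschitz in $u$ uniformly in $x$. Moreover, $\mu\ge0$ and there is a finite measure $m$ such that, for $x<y$,
\[
|g(y,u)-g(x,u)|+|\mu(y)-\mu(x)|\le m([x,y]).
\]
\item[(S)] $e\colon\Omega\to\R^2$ and $\varphi\colon\Omega\to\R$ are smooth and satisfy the subcharacteristic condition $(l_i\cdot e)\,(\nabla\varphi\cdot r_i)>0$ for $i=1,2$.
\end{description}
Call $\mathcal B$ the set of maximal monotone graphs of $\R^2$ contained in $\R\times[-1,1]$. We write $\beta_\nu\to\beta$ if every point of $\beta$ is a limit of points of $\beta_\nu$.

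Near the origin there is a strictly convex entropy $\eta$, with flux $\pi$, see~\cite{Lax}. An \emph{entropy solution} is a map $u$, continuous in time with values in $\Lloc$, whose variation in $x$ is locally bounded uniformly in $t$, and such that
\begin{equation}\label{eq:def}
\partial_tu+\partial_xf(u)=g-\mu\,b\,e,\qquad
\partial_t\eta(u)+\partial_x\pi(u)\le\nabla\eta(u)\cdot(g-\mu\,b\,e)
\end{equation}
in distributions, for a measurable $b$ with $b\in\beta(\varphi(u))$ a.e. For small jumps, the inequality is equivalent to the Lax conditions at $\mathcal H^1$-a.e.\ jump point. Given $T>0$, set
\[
\|u\|_T=\sup|u|+\sup_{|I|\le T}\tv(u;I),\qquad
\mathcal U_\delta=\{u\colon\R\to\Omega\ :\ \|u\|_T\le\delta\},
\]
where $I$ ranges over intervals.

\begin{theorem}\label{thm:main}
Assume \textbf{(F)}, \textbf{(G)} and \textbf{(S)}. There are $\delta,\mathcal L>0$ such that, for all $T\in\,]0,\delta]$ and all $\beta\in\mathcal B$, there exist maps
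\[
F^\beta_t\colon\mathcal U_\delta\to\mathcal U_{\mathcal L\delta},\qquad t\in[0,T],
\]
for which the following statements hold.
\begin{enumerate}[(1)]
\item The map $t\mapsto F^\beta_tu_o$ is an entropy solution to~\eqref{eq:main} with datum $u_o$.
\item It is the only entropy solution with this datum and values in $\mathcal U_{\mathcal L\delta}$.
\item For $u_o,\tu_o\in\mathcal U_\delta$ and $-\infty\le x_1<x_2\le+\infty$,
\begin{equation}\label{eq:lip}
\|F^\beta_tu_o-F^\beta_t\tu_o\|_{\Lu([x_1,x_2])}\le\mathcal L\,\|u_o-\tu_o\|_{\Lu([x_1-t,x_2+t])}.
\end{equation}
\item If $|I|\le T$, then $\|F^\beta_tu_o-F^\beta_{t'}u_o\|_{\Lu(I)}\le\mathcal L\,|t-t'|$.
\item If $\beta_\nu\to\beta$, then $F^{\beta_\nu}_tu_o\to F^\beta_tu_o$ in $\Lloc$, uniformly in $t$.
\end{enumerate}
\end{theorem}

The constants are independent of $\beta$, so the result gives new information for smooth but stiff sources too. The sign in~\textbf{(S)} cannot be reversed. Indeed, take constant coefficients and $\beta(y)=\Lambda y$ near $y=0$. A small and narrow pulse of the $i$-th family is then multiplied by $\exp\big(-\Lambda\mu\,(l_i\cdot e)(\nabla\varphi\cdot r_i)\,t\big)$, and $\Lambda$ is arbitrary.

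The proof uses several known techniques. Glimm's scheme with fractional steps goes back to~\cite{DH}, and our correction of wave strengths by the source is close in spirit to the redistribution of damping in~\cite{Da}. The stability functional modifies that of~\cite{BLY,LY} and is written with the averaged matrix of~\cite{HL}. Lemma~\ref{lem:spread} includes a discrete form of the spreading of rarefactions in~\cite{GL}. Uniqueness follows the local comparison method of~\cite[Chapter~9]{Br}, with the choice of generic times from~\cite{BD}. For Lipschitz sources we rely on the semigroup of Colombo and Guerra~\cite{CG}.

Section~\ref{sec:appl} presents the applications. All proofs are in Section~\ref{sec:tech}.

\section{Applications and Extensions}\label{sec:appl}

\subsection{The Savage--Hutter Model}

A granular layer with height $H$ and velocity $v$ obeys
\begin{equation}\label{eq:SH}
\left\{
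\begin{array}{l}
\partial_tH+\partial_x(Hv)=0\\[2pt]
\partial_t(Hv)+\partial_x\big(Hv^2+p(H)\big)\in H\big(a(x)-\mu(x)\Sign v\big),
\end{array}\right.
\end{equation}
see~\cite{FGS,Gw,SH}. Here $p$ is a positive constant times $H^2$, while the downslope acceleration $a$ and the friction coefficient $\mu\ge0$ are in $\BV(\R)$. Near any state with $H>0$, conditions \textbf{(F)} and \textbf{(G)} hold. In the coordinates $(H,v)$ we have
\[
r_1=\big(-H/\sqrt{p'},\,1\big),\quad r_2=\big(H/\sqrt{p'},\,1\big),\quad e=(0,1),\quad\varphi=v,
\]
so both products in~\textbf{(S)} equal $1/2$. Thus~\eqref{eq:SH} is well posed in the sense of Theorem~\ref{thm:main}. This includes perturbations of a state at rest, where the material can stop and restart on an arbitrarily complicated set. By~(5), any monotone regularization of the friction law, such as $v/\sqrt{v^2+\eps^2}$, yields the same limit. A turbulent drag proportional to $v|v|$ can be included in $g$.

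\subsection{Bars and Pipes with Wall Friction}

A nonlinearly elastic bar sliding in a rough casing, or a compressible fluid with a yield stress moving in a pipe, is described by
\[
\partial_t\tau-\partial_xv=0,\qquad\partial_tv+\partial_xp(\tau)\in-\mu(x)\,\beta(v).
\]
If $p'<0$ and $p''\neq0$, the products in~\textbf{(S)} again equal $1/2$. Only bounded velocities occur, so $\beta$ may be truncated and normalized. Hence every nondecreasing friction law is admissible, for instance $\beta(v)=(1+|v|^\gamma)\Sign v$ with $\gamma>0$.

\subsection{Data with Large Amplitude}

Let the assumptions hold near a compact set $\mathcal K$. The arguments of Section~\ref{sec:tech} are local in $x$, and their constants are uniform when the origin is replaced by a point of $\mathcal K$. If $u_o\in\BV(\R;\mathcal K)$ has sufficiently small jumps, its variation is small on all short intervals. The solutions on the triangles based on these intervals agree where they overlap. Therefore~\eqref{eq:SH} has a local solution, unique among those with locally small variation, for every $\BV$ datum with small jumps and $\inf H>0$. Strong shocks, dry regions and large times are not covered here.

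\section{Technical Proofs}\label{sec:tech}

By~\textbf{(S)} we can normalize the eigenvectors so that
\begin{equation}\label{eq:norm}
\nabla\lambda_i\cdot r_i>0,\qquad e=e_1r_1+e_2r_2,\qquad e_i=\sgn(\nabla\varphi\cdot r_i)\in\{-1,1\}.
\end{equation}
Let $z_1,z_2$ be Riemann coordinates, with $\nabla z_i\cdot r_i>0$ and $\nabla z_i\cdot r_j=0$ for $j\ne i$. The strength $\sigma_i$ of an $i$-wave is the increment of $z_i$ across it. It is positive for rarefactions and negative for shocks. For the Riemann problem and Glimm's interaction estimates we refer to~\cite{Br}.

Let $\rho_o$ be small and $0<\rho\le\rho_o$. A \emph{localized problem of size $\rho$} is posed for $t\in[0,\rho]$ and is associated with an interval $I$ with $|I|\le\rho$. Its datum has total variation at most $\rho$ and equals a constant $\bar u$ outside $I$, with $|\bar u|\le\rho_o$. The functions $g$ and $\mu$ are multiplied by the characteristic function of a subinterval of $I$. This adds a bounded amount to $m(\R)$.

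The constants $c,C>0$ and the bounds $\mathcal O(1)$ do not depend on $\beta$, on $\rho$ or on the mesh $h$. Whenever the scheme is used, the problem is localized, $\beta$ is a function with Lipschitz constant $\Lambda\ge1$, and $h$ is small in terms of $\Lambda$ and $\rho$. We then write $b(u)=\beta(\varphi(u))$.

\subsection{The Scheme and the Total Variation}

Let $x_\alpha=\alpha h$ and $t_n=nh$. Let $\theta_0,\theta_1,\ldots$ be independent and uniform on $[-1,1]$, and let $\E_n$ be the expectation with respect to $\theta_n$. For $\alpha+n$ even, the approximate solution $u^h(t_n)$ equals $u^n_\alpha$ on $]x_{\alpha-1},x_{\alpha+1}[$, with $u^0_\alpha=u_o(x_\alpha)$. At the \emph{nodes} $x_\alpha$, with $\alpha+n$ odd, we solve the homogeneous Riemann problems up to time $t_{n+1}$. For these $\alpha$ we then set $\hat u_\alpha=u^h(t_{n+1}-,x_\alpha+\theta_nh)$ and
\begin{equation}\label{eq:scheme}
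u^{n+1}_\alpha=\hat u_\alpha+k_\alpha\left[g(x_\alpha,\hat u_\alpha)-\mu(x_\alpha)\,b(u^{n+1}_\alpha)\,e(\hat u_\alpha)\right],
\end{equation}
where
\[
k(u)=\frac{2h}{\lambda_2(u)-\lambda_1(u)},\qquad
k_\alpha=\begin{cases}k(u^n_{\alpha-1})&\text{if }\lambda_1(u^n_{\alpha-1})<\theta_n<\lambda_2(u^n_{\alpha-1}),\\0&\text{otherwise.}\end{cases}
\]
Note that $\E_nk_\alpha=h$. Since $\nabla\varphi\cdot e>0$, the number $b(u^{n+1}_\alpha)$ is the unique fixed point of a continuous nonincreasing map of $[-1,1]$ into itself. Also, $u^{n+1}_\alpha-\hat u_\alpha=\OO h$.

Consider a node $x_\alpha$ with states $u_-,u_+$ and strengths $\sigma_1,\sigma_2$. Put
\[
\omega_i=\mu(x_\alpha)\,\big(k\,\nabla z_i\cdot e\big)(u_-),\qquad
a_1=\sigma_1-\omega_1b(u_-),\qquad a_2=\sigma_2+\omega_2b(u_+).
\]
The \emph{steep part} of the $i$-wave is
\[
s_i=\sgn(a_i)\,\big(|a_i|-2Kh\big)^+,
\]
where $K$ is a large constant, chosen below, with $|\omega_i|\le Kh$. Thus
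\begin{equation}\label{eq:steep}
s_i\sigma_i\ge0,\qquad|\sigma_i|-3Kh\le|s_i|\le|\sigma_i|.
\end{equation}
Along a rarefaction we distribute $s_i$ proportionally to the strength.

For $\alpha+n$ even, the \emph{diamond} $\alpha$ receives the waves located at time $t_{n+1}-$ between $x_{\alpha-1}+\theta_nh$ and $x_{\alpha+1}+\theta_nh$. Only the $\OO\rho/h$ diamonds within distance $2\rho$ of $I$ need to be considered. The superscripts $L$ and $R$ denote the pieces coming from $x_{\alpha-1}$ and $x_{\alpha+1}$. A prime denotes the waves leaving the new node $x_\alpha$.

Let $\Sigma_\alpha$ be the total strength in the two Riemann problems at $x_{\alpha\pm1}$. All their $i$-th wave speeds and characteristic speeds are within $C_1\Sigma_\alpha$ of $\lambda_i(u^n_\alpha)$. Set $\chi_\alpha=1$ if $|\theta_n-\lambda_i(u^n_\alpha)|\le C_1\Sigma_\alpha$ for some $i$, and $\chi_\alpha=0$ otherwise. Define
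\begin{align*}
D_\alpha&=|s_2^Ls_1^R|+\sum_{i\,:\,\min\{s_i^L,s_i^R\}<0}|s_i^Ls_i^R|,\\
\eps_\alpha&=h\,\big(\Sigma_\alpha+h+m([x_{\alpha-1},x_{\alpha+1}])+\chi_\alpha\big),
\qquad\mathcal E^n=\sum_\alpha(D_\alpha+\eps_\alpha).
\end{align*}

\begin{lemma}\label{lem:diamond}
For a suitable $K$, in each diamond there are $\vartheta_i\in[0,1]$ such that
\begin{equation}\label{eq:diamond}
s_i'=\vartheta_i\,(s_i^L+s_i^R)+\OO(D_\alpha+\eps_\alpha),\qquad i=1,2.
\end{equation}
\end{lemma}

\begin{proof}
By Glimm's estimate and~\eqref{eq:steep}, the strengths between $\hat u_{\alpha-1}$ and $\hat u_{\alpha+1}$ are $\sigma_i^L+\sigma_i^R+\OO(D_\alpha+h\Sigma_\alpha)$. If $\chi_\alpha=1$, errors of order $h$ are allowed and~\eqref{eq:diamond} holds with $\vartheta_i=1$.

Assume $\chi_\alpha=0$. The values of $\omega_i$ at the two old nodes and at the new one differ by $\OO\eps_\alpha$. If $\theta_n<\lambda_1(u^n_\alpha)$ or $\theta_n>\lambda_2(u^n_\alpha)$, then $k_{\alpha\pm1}=0$ and the new Riemann problem is a copy of one of the old ones. Again we take $\vartheta_i=1$.

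In the remaining case, $\hat u_{\alpha\pm1}$ are the two middle states. The incoming waves are the whole left $2$-wave and the whole right $1$-wave, and $k_{\alpha\pm1}=k(u^n_\alpha)+\OO h\Sigma_\alpha$. Write $u_\pm=u^{n+1}_{\alpha\pm1}$. As a function of the Riemann data, the $i$-th strength is of class $\mathbf{C^2}$, and on the diagonal it has the same differential as the jump of $z_i$. Hence~\eqref{eq:scheme} gives
\[
\sigma_2'=\sigma_2^L-\omega_2\big(b(u_+)-b(u_-)\big)+\OO(D_\alpha+\eps_\alpha).
\]
Therefore $a_2'=a^*+\OO(D_\alpha+\eps_\alpha)$, where
\[
a^*=\sigma_2^L+\omega_2\,b(u_-),\qquad\text{while}\qquad a_2^L=\sigma_2^L+\omega_2\,b(u^n_\alpha).
\]
The left $2$-wave joins $\hat u_{\alpha-1}=u_-+\OO h$ to $u^n_\alpha$. By~\eqref{eq:norm},
\[
\varphi(u^n_\alpha)-\varphi(u_-)=\gamma\,e_2\,\sigma_2^L+\OO h\qquad\text{with }\gamma\ge c.
\]
Moreover, $e_2\omega_2\ge0$. If $K$ is large and $|\sigma_2^L|>Kh$, the monotonicity of $\beta$ then implies $(a_2^L-a^*)\,\sigma_2^L\ge0$. Both $a_2^L$ and $a^*$ have the sign of $\sigma_2^L$, so $|a^*|\le|a_2^L|$. If instead $|\sigma_2^L|\le Kh$, then $|a^*|\le2Kh$. In either case~\eqref{eq:diamond} follows for $i=2$. For $i=1$, compare in the same way $\sigma_1^R-\omega_1b(u_+)$ with $a_1^R=\sigma_1^R-\omega_1b(u^n_\alpha)$.
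\end{proof}

Since $\E_n\chi_\alpha\le2C_1\Sigma_\alpha$, as long as $\tv(u^h)\le1$ we have $\E_n\sum_\alpha\eps_\alpha\le C_2h$ and $\sum_\alpha\eps_\alpha\le C\rho$. We stop the scheme after the first step at which the accumulated sum of the $\eps_\alpha$ exceeds $20C_2\rho$, or when it reaches time $\rho$. A run that reaches time $\rho$ is \emph{complete}. Sums over $n$ always refer to the steps actually performed. In particular, $\sum_n\sum_\alpha\eps_\alpha\le C_3\rho$.

\begin{lemma}\label{lem:BV}
If $\rho_o$ is small, then $\tv(u^h(t))\le C\rho$ along every run, and a run is complete with probability at least $9/10$. Moreover, there are quantities $\Upsilon^n$, determined by $\theta_0,\ldots,\theta_{n-1}$, such that
\begin{equation}\label{eq:ups}
0\le\Upsilon^n\le C\rho,\qquad\Upsilon^{n+1}\le\Upsilon^n-\mathcal E^n.
\end{equation}
\end{lemma}

\begin{proof}
Summing over the nodes at time $t_n$, let
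\[
V=\sum_{i,\alpha}|s_{i,\alpha}|,\qquad
\Psi=V+C_0\Big(\sum_{\alpha<\alpha'}|s_{2,\alpha}\,s_{1,\alpha'}|-\sum_{s_{i,\alpha}<0}s_{i,\alpha}^2\Big).
\]
Assume inductively that $V\le C\rho$, with $\rho_o$ so small that $C_0V\le1/4$ throughout the step. Then $V/2\le\Psi\le2V$. Cutting a rarefaction into pieces does not change $\Psi$. We pass from the incoming to the outgoing waves in three moves.

First replace the pieces by the sums $s_i^L+s_i^R$, placed at the new nodes. A crossing, or the merging of two negative waves, lowers $\Psi$ by at least $C_0$ times the corresponding product. Suppose two waves have opposite signs, and let $d$ be the smaller modulus. Then $V$ drops by $2d$ and the sum of squares by at most $2Vd$, so $\Psi$ drops by at least $d\ge C_0|s_i^Ls_i^R|$. Altogether, $\Psi$ decreases by at least $C_0\sum_\alpha D_\alpha$. Next multiply by the $\vartheta_i$, which does not increase $\Psi$. Finally add the errors in~\eqref{eq:diamond}. This raises $\Psi$ by at most $C_4\mathcal E^n$, with $C_4$ independent of $C_0$.

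Choose $C_0=C_4+1$. Then $\Psi^{n+1}\le\Psi^n-\mathcal E^n+C_0\sum_\alpha\eps_\alpha$, so that
\[
\Upsilon^n=\Psi^n+C_0\Big(C_3\rho-\sum_{n'<n}\sum_\alpha\eps_\alpha\Big)
\]
satisfies~\eqref{eq:ups}. By~\eqref{eq:steep}, $\tv(u^h)\le C(V+\rho)\le C\rho$, which closes the induction. There are at most $2\rho/h$ steps, so Markov's inequality gives the bound on the probability.
\end{proof}

\subsection{Local Comparison of Solutions}

In the next lemma $\beta\in\mathcal B$ is arbitrary and all states are close to the origin. By~\eqref{eq:def}, an entropy solution is Lipschitz in time with values in $\Lloc$.

\begin{lemma}\label{lem:local}
Let $u$ be an entropy solution. Almost every time $\tau$ has the following property. Let $\tu$ be Lipschitz in time with values in $\Lloc$, with variation locally bounded uniformly in time and $\tu(\tau)=u(\tau)$. Assume that:
\begin{enumerate}[(a)]
\item $\tu$ satisfies the equation in~\eqref{eq:def}, with some $\tilde b\in\beta(\varphi(\tu))$, up to a measure whose mass on $[\tau,\tau+t]\times\R$ is $o(t)$;
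\item $|\tu(\tau+t,x)-u(\tau,x)|\le C\big(\tv(u(\tau);[x-t,x+t])+t\big)$ for a.e.~$x$;
\item for every $y$, as $t\to0+$ the map $\xi\mapsto\tu(\tau+t,y+t\xi)$ converges in $\Lloc$ to the homogeneous Lax solution with data $u(\tau,y\pm)$.
\end{enumerate}
Then $\|\tu(\tau+t)-u(\tau+t)\|_{\Lu(I')}=o(t)$ for every compact interval $I'$.
\end{lemma}

\begin{proof}
By the structure of $\BV$ functions, for a.e.~$\tau$ every point $(\tau,y)$ is either a point of approximate continuity of $u$ or an approximate Lax shock. Then $u$ too satisfies~(c), see~\cite[Theorem~2.6]{Br} and~\cite{BD}. We also require $\tau$ to be a Lebesgue point of $t\mapsto\tv(u(t);A)$ for every open interval $A$ with rational endpoints.

Fix $\eps>0$. Each $y$ lies in such an interval $A$ with $|A|\le\eps$ and $\tv(u(\tau);A\setminus\{y\})\le\eps$. Cover $I'$ by finitely many of them, with no point in more than two. On $[y-t,y+t]$, the $\Lu$ distance at time $\tau+t$ is $o(t)$ by~(c). It remains to consider the trapezoids
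\[
\{(\tau+t,x):[x-t,x+t]\subset A'\},
\]
where $A'$ is a component of $A\setminus\{y\}$.

Let $u_*$ be a value of $u(\tau)$ on $A'$. On the trapezoid, $|\tu-u_*|\le C\eps$ by~(b). We claim that the same holds for $u$, outside a set of times of density zero at $\tau$. Indeed, outside such a set, $\tv(u(\tau+t);A)$ exceeds the jump of $u(\tau)$ at $y$ by at most $2\eps$. By~(c), the variation in $]y-t,y+t[$ is at least this jump minus $\eps$. So the variation on the section of the trapezoid is at most $3\eps$, and the claim follows from the $\Lu$ continuity in time.

Set $d_i=l_i(u_*)\cdot(\tu-u)$ and $\psi=\mu\,(\tilde b-b)$. Freezing the coefficients at $u_*$, we find
\[
\partial_td_i+\lambda_i(u_*)\,\partial_xd_i=-\psi\,e_i+\mathcal M_i .
\]
The mass of the measure $\mathcal M_i$ on the trapezoid, up to time $\tau+t$, is at most
\begin{equation}\label{eq:mass}
C\eps\int_\tau^{\tau+t}\big(\tv(u(t');A)+\tv(\tu(t');A)+|A|\big)\,dt'+o(t).
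\end{equation}
By~\eqref{eq:norm}, $\varphi(\tu)-\varphi(u)=\sum_i\gamma_ie_id_i$ with $\gamma_i>0$. Since $\beta$ is monotone, at a.e.\ point $\psi e_id_i\ge0$ for at least one $i$. The chain rule gives
\[
\partial_t|d_i|+\lambda_i(u_*)\,\partial_x|d_i|\le-\sgn(d_i)\,\psi\,e_i+|\mathcal M_i|.
\]
Here $\sgn(d_i)$ may be chosen freely in $[-1,1]$ on $\{d_i=0\}$, because the absolutely continuous part of the gradient of $d_i$ vanishes a.e.\ on that set. With the choice $\sgn(\psi e_i)$ we get $\sum_i\sgn(d_i)\,\psi e_i\ge0$. Hence $\int(|d_1|+|d_2|)\,dx$ over the section at time $\tau+t$ is bounded by a quantity of the form~\eqref{eq:mass}. Summing over the trapezoids, we obtain at most $\eps t$ times a constant independent of $\eps$, plus $o(t)$.
\end{proof}

We now recall the part of~\cite[Theorem~1.2]{CG} that we need. Let $S$ be the Standard Riemann Semigroup of $\partial_tu+\partial_xf(u)=0$. Let $G$ be an $\Lu$ Lipschitz operator on functions with small variation, such that $\tv(G(w))$ is bounded. Then there is a local semigroup $\mathcal F$, Lipschitz in the datum and locally Lipschitz in time, such that
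\begin{equation}\label{eq:tangent}
\|\mathcal F_tw-S_tw-t\,G(w)\|_{\Lu}=o(t).
\end{equation}
It is defined, for a time depending on $G$, on all $w\in\Lu$ with $\tv(w)\le\tilde\delta$. The threshold $\tilde\delta$ can be chosen in terms of $f$ alone, since a dilation of $(t,x)$ makes the constants of $G$ smaller than one.

\begin{proposition}\label{prop:conv}
Let $\beta$ be Lipschitz. A localized problem has a unique entropy solution $u$ with variation at most $C\rho_o$ and equal to $\bar u$ for large $|x|$. Moreover:
\begin{enumerate}[(i)]
\item $\tv(u(t))\le C\rho$;
\item for each $\eps>0$, the probability that the run is complete and $\sup_t\|u^h(t)-u(t)\|_{\Lu}>\eps$ vanishes as $h\to0$;
\item $u(t)$ depends continuously on the datum in $\Lu$, and its restriction to $[x_1,x_2]$ depends only on the datum and the source on $[x_1-t,x_2+t]$.
\end{enumerate}
\end{proposition}

\begin{proof}
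We start with uniqueness. Adding two distant Riemann fans that join $\bar u$ to $0$, we may assume $u(t)\in\Lu$. The localized source defines an operator $G$ as above. The function $\tu(\tau+t)=S_tu(\tau)+t\,G(u(\tau))$ satisfies~(a) in Lemma~\ref{lem:local}, with an error of order $t^2$. It satisfies~(b) and~(c) because $S$ does, see~\cite[Chapter~9]{Br}. By that lemma and~\eqref{eq:tangent}, the Lipschitz map $\tau\mapsto\mathcal F_{\bar t-\tau}u(\tau)$ has zero right derivative a.e., for $\tau$ close to $\bar t$. Thus $u$ is a trajectory of $\mathcal F$ on successive short time intervals, and it is unique.

To prove existence, insert $u^h$ in the entropy inequality with a test function $\zeta\ge0$. Within each strip, $u^h$ is a homogeneous entropy solution. The restart at $t_{n+1}$ contributes
\[
\int\big[\eta(u^h(t_{n+1}))-\eta(u^h(t_{n+1}-))\big]\,\zeta\,dx,
\]
which is of order $h$. Since $\E_nk_\alpha=h$, its expectation $\E_n$ is
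\[
h\int\big[\nabla\eta\cdot(g-\mu\,b\,e)\big]\big(x,u^h(t_n,x)\big)\,\zeta\,dx
\]
up to an error of order $\Lambda h^2$. The centered terms are orthogonal, so their sum has variance of order $h$. The same computation applies to the equation itself. Thus the consistency errors tend to $0$ in probability.

Take any sets of complete runs whose probabilities stay bounded below as $h\to0$. We can select runs in them along which these errors vanish for a countable dense family of test functions. By Helly's theorem, a subsequence converges in $\Lu$, uniformly in $t$, to an entropy solution. Together with uniqueness, this proves existence, (i) and~(ii). The continuity in~(iii) follows from compactness and uniqueness. The last statement holds because the scheme propagates information at speed one.
\end{proof}

\subsection{The Stability Functional}

Take two localized problems with the same $I$, $\rho$ and source, and with $\bar u=0$. In this subsection $u,\tu$ are their approximate solutions, built with the same $\theta_n$ and considered until one of them is stopped.

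Let $\bar\lambda_i(u,\tu)$ and $\bar r_i(u,\tu)$ be the eigenvalues and eigenvectors of the matrix $\int_0^1Df(u+y(\tu-u))\,dy$. We take them smooth and symmetric, with $\bar r_i(u,u)=r_i(u)$, and call $\bar l_i$ the dual basis. Write
\[
\tu-u=q_1\bar r_1+q_2\bar r_2,\qquad q_i^\pm=\max\{\pm q_i,0\}.
\]
Let $V_i^<(t,x)$ and $V_i^>(t,x)$ be the total moduli of the steep parts of the $i$-waves of $u(t)$ to the left and to the right of $x$. A tilde denotes the same quantities for $\tu$. For $t\in[t_n,t_{n+1}[$ define
\begin{align*}
W&=1+\kappa\,\big(V_2^<+V_1^>+\tilde V_2^<+\tilde V_1^>\big)+\kappa\,(V+\tilde V)+\kappa'\,(\Upsilon^n+\tilde\Upsilon^n),\\
W_i^\pm&=W\pm\kappa\,\big(V_i^>-V_i^<-\tilde V_i^>+\tilde V_i^<\big),\\
\Phi(t)&=\int_\R\sum_{i,\pm}W_i^\pm\,q_i^\pm\,dx.
\end{align*}
Since $V=\sum_j(V_j^<+V_j^>)$, each $W_i^\pm$ is a nondecreasing function of all the $V_j^<,V_j^>,\tilde V_j^<,\tilde V_j^>$. We shall fix $\kappa$, then $\kappa'$, and then $\rho_o$ so small that $\kappa\rho_o\le1$ and $1\le W_i^\pm\le2$. Thus $\Phi$ is equivalent to the $\Lu$ distance.

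\begin{lemma}\label{lem:strip}
For $\kappa$ large, $\Phi(t_{n+1}-)\le(1+Ch)\,\Phi(t_n)$.
\end{lemma}

\begin{proof}
Near a node, all functions depend only on $\xi=(x-x_\alpha)/(t-t_n)$. Set $\Gamma_i^\pm=(\bar\lambda_i-\xi)\,q_i^\pm$. The fluxes between neighboring nodes cancel, so
\begin{equation}\label{eq:dPhi}
\frac{d\Phi}{dt}=\sum_\alpha\int_{-1}^1\sum_{i,\pm}\left[d(W_i^\pm\Gamma_i^\pm)+W_i^\pm q_i^\pm\,d\xi\right].
\end{equation}
The vector
\[
\mathbf J=f(\tu)-f(u)-\xi\,(\tu-u)=\sum_i(\bar\lambda_i-\xi)\,q_i\,\bar r_i
\]
is Lipschitz in $\xi$, with $\mathbf J'=-(\tu-u)$. Its length $J$ is comparable to $\sum_{i,\pm}|\Gamma_i^\pm|$. Let $|d\sigma|$ and $|ds|$ be the measures in $\xi$ that count the strengths and the steep parts of the waves of both solutions. We claim that the measure integrated in~\eqref{eq:dPhi} is at most
\begin{equation}\label{eq:claim}
J\,\big(C\,|d\sigma|-c\kappa\,|ds|\big),
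\end{equation}
with $c,C$ independent of $\kappa$. By symmetry it is enough to treat the waves of $u$. Coinciding jumps of $u$ and $\tu$ are crossed one after the other.

\smallskip
\emph{Shocks.} Consider a $j$-shock of $u$ with strength $\sigma$ and steep part $s$. The superscripts $L,R$ now denote its two sides, and $[\,\cdot\,]$ denotes the jump. Since $\mathbf J$ is continuous, $[(\bar\lambda_i-\xi)q_i]=[\bar l_i]\cdot\mathbf J=\OO|\sigma|J$. We show that, for $i=1,2$,
\begin{equation}\label{eq:jump}
\sum_\pm[W_i^\pm\Gamma_i^\pm]\le-\kappa|s|\sum_\pm|\Gamma_i^{\pm,L}|+C|\sigma|J.
\end{equation}
Let $i\ne j$. Then $\bar\lambda_i-\xi$ has a fixed sign and is bounded away from $0$. Hence $|q_i|\le CJ$ and $[\Gamma_i^\pm]=\OO|\sigma|J$. The jump $[W_i^\pm]$ has modulus $\kappa|s|$ and sign opposite to $\bar\lambda_i-\xi$, which gives~\eqref{eq:jump}.

Let $i=j$. We have $0<q_j^R-q_j^L\le C|\sigma|$. Since $\xi=\bar\lambda_j(u^L,u^R)$, genuine nonlinearity yields
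\begin{equation}\label{eq:speeds}
\bar\lambda_j^L-\xi=\gamma^Lq_j^R+\OO J,\qquad\bar\lambda_j^R-\xi=\gamma^Rq_j^L+\OO J,\qquad\gamma^L,\gamma^R>0.
\end{equation}
There are three cases.
\begin{itemize}
\item If $q_j^L>0$, only the sign $+$ occurs, and $[\Gamma_j^+]=\OO|\sigma|J$. Moreover, $\Gamma_j^{+,L}\ge-C\rho_oJ$ by~\eqref{eq:speeds}, and $-3\kappa|s|\le[W_j^+]\le-\kappa|s|$.
\item If $q_j^R<0$, only the sign $-$ occurs, and $[\Gamma_j^-]=\OO|\sigma|J$. Moreover, $\Gamma_j^{-,L}\le C\rho_oJ$ and $\kappa|s|\le[W_j^-]\le3\kappa|s|$.
\item If $q_j^L\le0\le q_j^R$, both are $\OO|\sigma|$. Then $\Gamma_j^{+,L}=\Gamma_j^{-,R}=0$, while~\eqref{eq:speeds} gives $\Gamma_j^{+,R}\le C|\sigma|J$ and $\Gamma_j^{-,L}\ge-C|\sigma|J$. So the left side of~\eqref{eq:jump} is at most $-|\Gamma_j^{-,L}|+C|\sigma|J$.
\end{itemize}
Since $\kappa\rho_o\le1$ and $\kappa|s|\le1$, \eqref{eq:jump} holds in all cases.

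\smallskip
\emph{Rarefactions.} Away from shocks, $((\bar\lambda_i-\xi)q_i)'+q_i=\bar l_i'\cdot\mathbf J$. Hence, almost everywhere,
\[
(\Gamma_i^\pm)'+q_i^\pm=\OO J\,(|u'|+|\tu'|).
\]
In a $j$-rarefaction of $u$ we have $\xi=\bar\lambda_j(u,u)$, so $\bar\lambda_j-\xi=\gamma q_j+\OO J$ with $\gamma>0$. The signs are then as in the first two cases above. The contribution of this wave to $\Gamma_i^\pm\,dW_i^\pm$ is thus at most $(-\kappa|\Gamma_i^\pm|+CJ)\,|ds|$, for both $i$. This proves~\eqref{eq:claim}.

\smallskip
Fix $\kappa$ with $c\kappa\ge C$. By~\eqref{eq:steep}, the nonnegative measure $|d\sigma|-|ds|$ has mass $\OO h$ at each node. The formula for $\mathbf J'$ and the $\Lu$ Lipschitz dependence of Lax solutions on their data give $\sup_\xi J\le C\sum_\pm|\tu^n_{\alpha\pm1}-u^n_{\alpha\pm1}|$. Therefore $d\Phi/dt\le C\,\Phi(t_n)$.
\end{proof}

The four weights $W_i^\pm$ differ from $W$ by at most $\kappa Z$, where
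\[
Z=\sum_i\big(|V_i^<-\tilde V_i^<|+|V_i^>-\tilde V_i^>|\big).
\]
Let $C_5$ be four times the largest Lipschitz constant of $z_1,z_2$, and set
\[
\Theta^n=\sup_x\big(Z-C_5|\tu-u|\big)^+(t_{n+1}-,x).
\]
This number does not depend on $\theta_n$.

\begin{proposition}\label{prop:stab}
For $\kappa'$ large, with probability tending to one as $h\to0$,
\begin{equation}\label{eq:stab}
\max_n\Phi(t_n)\le C\,\big(\Phi(0)+h^{1/3}\big)\exp\Big(C\Lambda\sum_nh\,\Theta^n\Big).
\end{equation}
\end{proposition}

\begin{proof}
Fix a node $x_\alpha$. Hats denote values at $(t_{n+1}-,x_\alpha+\theta_nh)$, and plain symbols denote values in the new cell. By~\eqref{eq:diamond}, $V_i^<\le\hat V_i^<+C\mathcal E^n$, and similarly for $V_i^>$ and for $\tu$. By~\eqref{eq:ups}, a large $\kappa'$ ensures $W_i^\pm\le\hat W_i^\pm$.

Write $\Delta=\tu-u$ and
\[
\psi=k_\alpha\,\mu(x_\alpha)\,\big(b(\tu)-b(u)\big),\qquad\mathcal R_\alpha=h|\hat\Delta|+|k_\alpha-\tilde k_\alpha|.
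\]
Then $|\psi|\le Ch\min\{1,\Lambda|\Delta|\}$, and~\eqref{eq:scheme} gives $\Delta=\hat\Delta-\psi\,e(\hat u)+\OO\mathcal R_\alpha$. Since $h\Lambda$ is small, it follows that $h|\Delta|\le C\mathcal R_\alpha$. The vectors $\bar l_i$ change by $\OO h$ in the step, and before it $\bar l_i\cdot e(\hat u)=e_i+\OO|\hat\Delta|$. Hence
\[
\hat q_i=q_i+\psi\,e_i+\OO\mathcal R_\alpha,\qquad|\psi|\le C\min\{h,\Lambda\mathcal R_\alpha\}.
\]
As in Lemma~\ref{lem:local}, monotonicity gives $\psi e_iq_i\ge0$ for at least one $i$. For that index, $|q_i+\psi e_i|=|q_i|+|\psi|$. Consequently $|q_1|+|q_2|\le|\hat q_1|+|\hat q_2|+C\mathcal R_\alpha$. Separating the common weight $\hat W$ and using $\hat Z\le C_5|\hat\Delta|+\Theta^n$, we obtain
\[
\sum_{i,\pm}\hat W_i^\pm\,(q_i^\pm-\hat q_i^\pm)\le C\mathcal R_\alpha+C\hat Z|\psi|\le C(1+\Lambda\Theta^n)\,\mathcal R_\alpha.
\]
Thus $\Phi(t_{n+1})\le X^n$, where
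\[
X^n=2h\sum_\alpha\sum_{i,\pm}\hat W_i^\pm\hat q_i^\pm+C(1+\Lambda\Theta^n)\,h\sum_\alpha\mathcal R_\alpha.
\]
The first term has expectation $\Phi(t_{n+1}-)$. It differs from it by $\OO h$, since the integrand of $\Phi$ has bounded variation. Moreover, $h\sum_\alpha\mathcal R_\alpha\le Ch$ and $\E_n|k_\alpha-\tilde k_\alpha|\le Ch\,|\tu^n_{\alpha-1}-u^n_{\alpha-1}|$. By Lemma~\ref{lem:strip},
\[
\Phi(t_{n+1})\le\big(1+Ch(1+\Lambda\Theta^n)\big)\,\Phi(t_n)+(X^n-\E_nX^n).
\]
The last terms are martingale differences bounded by $C\Lambda h$. By Doob's inequality, with probability tending to one all their partial sums are at most $h^{1/3}$. The discrete Gr\"onwall lemma gives~\eqref{eq:stab}.
\end{proof}

\subsection{The Uniform Lipschitz Estimate}

We now remove $\Lambda$ from~\eqref{eq:stab}. Fix $\ell$ with $\sqrt h\le\ell\le\rho$. For a single approximate solution, set
\[
p^n=\sup_{|A|=2\ell}\Big(\sum_{x_\alpha\in A}\sum_is_{i,\alpha}^++\min_i\sum_{x_\alpha\in A}|s_{i,\alpha}|\Big),
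\]
where $A$ is an interval and the sums run over the nodes at time $t_n$. When $p^n$ is small, the only waves that can concentrate are shocks of a single family.

\begin{lemma}\label{lem:spread}
We have $\E\sum_nh\,p^n\le C\sqrt\ell$.
\end{lemma}

\begin{proof}
Let $M=\ell^{-1/2}$ and $P^n=\sum_{i,\alpha}(s_{i,\alpha}-Mh)^+$. Cutting a wave never increases this sum. A wave with $s\ge4Mh$ is cut into two pieces larger than $s/4$ with probability at least $cs$, and then the sum drops by $Mh$. By~\eqref{eq:diamond}, forming the outgoing waves in a diamond raises the sum by at most
\[
\sum_i\min\big\{(s_i^L)^+,(s_i^R)^+\big\}+C(D_\alpha+\eps_\alpha).
\]
If $s_2^L$ and $s_2^R$ are both positive, then $\theta_n$ lies between the values of $\lambda_2$ on the two sides of the right $1$-wave. This has probability $\OO|\sigma_{1,\alpha+1}|$. The case $i=1$ is symmetric. So each minimum has expectation at most $C|\sigma_{2,\alpha-1}\sigma_{1,\alpha+1}|$. This is bounded by $C\,\E_n(D_\alpha+\eps_\alpha)$, because these two waves both enter the diamond with probability at least $c$. Summing over $n$ and using~\eqref{eq:ups},
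\[
\E\sum_nh\sum_{s_{i,\alpha}\ge4Mh}s_{i,\alpha}\le C/M.
\]
The other positive waves in an interval of length $2\ell$ add up to at most $CM\ell$. This bounds the first term in $p^n$.

For the second term, let $\gamma=2+\arctan$ and
\[
Y^n=\sum_{\alpha,\alpha'}|s_{2,\alpha}\,s_{1,\alpha'}|\;\gamma\Big(\frac{x_{\alpha'}-x_\alpha}{\ell}\Big).
\]
A piece of wave with speed $\xi$ is moved by $h$ if $\xi>\theta_n$, and by $-h$ otherwise. Its mean displacement is $\xi h$. Strict hyperbolicity, Taylor's formula and~\eqref{eq:diamond} give
\[
\E_nY^{n+1}\le Y^n-\frac{ch}{\ell}\sum_{|x_\alpha-x_{\alpha'}|\le2\ell}|s_{2,\alpha}\,s_{1,\alpha'}|+C\,\frac{h^2}{\ell^2}+C\,\E_n\mathcal E^n.
\]
The sum on the right dominates the square of the minimum in the definition of $p^n$. Sum over $n$, recall that $h\le\ell^2$, and apply the Cauchy--Schwarz inequality.
\end{proof}

Let $I^*$ be the $3\rho$-neighborhood of $I$. Call $U^n$ the restriction to $I^*$ of $(u^h,V_1^<,V_2^<,V_1^>,V_2^>)$ at time $t_{n+1}-$.

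\begin{lemma}\label{lem:theta}
For two approximate solutions,
\[
\Theta^n\le C\big(\ell+p^n+\tilde p^n+\ell^{-1}\|U^n-\tilde U^n\|_{\Lu(I^*)}\big).
\]
\end{lemma}

\begin{proof}
It suffices to consider $x$ within distance $2\rho$ of $I$. Put $d=2\ell^{-1}\|U^n-\tilde U^n\|_{\Lu(I^*)}$. Choose $y\in[x-\ell/2,x]$ and $y'\in[x,x+\ell/2]$ at which $|U^n-\tilde U^n|\le d$. For each family, the amounts of steep waves of the two solutions in $[y,y']$ differ by at most $2d$. The same is true on the whole line. We claim that
\[
|V_i^<-\tilde V_i^<|(x)\le|z_i(u)-z_i(\tu)|(x)+C(\ell+p^n+\tilde p^n+d).
\]
This is clear if the amount of steep $i$-waves of $u$ in $[y,y']$ is at most $p^n$. Otherwise, the amount for the other family is at most $p^n$ for $u$, and at most $p^n+2d$ for $\tu$. In $[y,y']$, the positive steep parts add up to at most $p^n+\tilde p^n$. By~\eqref{eq:steep}, strengths and steep parts differ there by $\OO\ell$ in total. Hence, for both solutions, the increment of $V_i^<+z_i$ from $y$ to $x$ is $\OO(\ell+p^n+\tilde p^n+d)$. The claim follows by subtraction. Since the total amounts differ by at most $2d$, the same bound holds for $V_i^>$.
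\end{proof}

\begin{proposition}\label{prop:lip}
There is a constant $\mathcal L_o$, independent of the Lipschitz function $\beta\in\mathcal B$, with the following property. The exact solutions of two localized problems with the same $I$, $\rho$ and source, and with $\bar u=0$, satisfy
\begin{equation}\label{eq:Lo}
\sup_{t\le\rho}\|u(t)-\tu(t)\|_{\Lu}\le\mathcal L_o\,\|u_o-\tu_o\|_{\Lu}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: there is $N=N(\Lambda,\rho)$ such that, among any $N$ data, two satisfy~\eqref{eq:Lo}.}

To a complete run associate the function $U$ on $[0,\rho]\times I^*$ that equals $U^n$ for $t\in[t_n,t_{n+1}[$. These functions are bounded in $\BV$, uniformly in $h$ and in the datum. This is clear for the variation in $x$ and for the component $u^h$. By~\eqref{eq:diamond},
\[
V_i^<(t_{n+2}-,x)\le V_i^<(t_{n+1}-,x+3h)+C\mathcal E^n.
\]
So the positive part of the time increment of $V_i^<$ has $\Lu$ norm at most $C(h+\mathcal E^n)$. By~\eqref{eq:ups} these norms have a bounded sum. Since $V_i^<$ is bounded, the same holds for the negative parts. The argument for $V_i^>$ is identical.

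Choose $\ell=\min\{\rho,\Lambda^{-2}\}$. By compactness, all the functions $U$ lie in $N_o$ sets of $\Lu$ diameter at most $\ell/\Lambda$, with $N_o$ independent of $h$. Let $N=2N_o+2$ and run the scheme for the $N$ data with the same $\theta_n$.

Call a run \emph{good} if it is complete and $\sum_nh\,p^n\le10C\sqrt\ell$, with $C$ as in Lemma~\ref{lem:spread}. Each run is good with probability at least $4/5$. By Markov's inequality, with probability at least $3/5$ there are at least $N/2>N_o$ good runs. Two of them then lie in the same set, and for this pair Lemma~\ref{lem:theta} gives
\[
\Lambda\sum_nh\,\Theta^n\le C\Lambda\,\big(\ell+\sqrt\ell+\Lambda^{-1}\big)\le C.
\]
With probability tending to one, \eqref{eq:stab} holds for all pairs. By Proposition~\ref{prop:conv}, we may also require the complete runs to be arbitrarily close to the exact solutions. Let $h\to0$ along a sequence for which the selected pair is always the same. This gives~\eqref{eq:Lo} for that pair, with $\mathcal L_o$ independent of $\Lambda$ and $N$.

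\smallskip
\emph{Step 2: all pairs satisfy~\eqref{eq:Lo}.}

Fix $t$. For $y\in[0,1]$, let $w(y)$ be the solution at time $t$ with datum $(1-y)u_o+y\tu_o$. By Proposition~\ref{prop:conv}, $w$ is a continuous curve in $\Lu$. Set $B=\mathcal L_o\|u_o-\tu_o\|_{\Lu}$. Suppose that some $y$ is a limit of points $y'$ with $\|w(y')-w(y)\|_{\Lu}>B|y'-y|$. Choose $N$ such points $y_1,\ldots,y_N$ one after the other. By continuity, each $y_j$ can be taken so close to $y$ that
\[
\|w(y_i)-w(y_j)\|_{\Lu}>B\,|y_i-y_j|\qquad\text{for all }i<j.
\]
This contradicts Step~1. Hence every $y$ has a neighborhood in which $\|w(y')-w(y)\|_{\Lu}\le B|y'-y|$. It follows that $\|w(1)-w(0)\|_{\Lu}\le B$.
\end{proof}

\subsection{Passage to Monotone Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Lipschitz functions $\beta$.} Let $\delta_1$ be a small multiple of $\rho_o$, and let $T\le\delta_1$ and $u_o\in\mathcal U_{\delta_1}$. Restrict the datum and the source to an interval of length $4T$, and extend them by zero. This gives a localized problem of size $C(\|u_o\|_T+T)$. By Proposition~\ref{prop:conv}, the solutions of these problems agree on their common domains of determinacy. They therefore define an entropy solution $F_tu_o$ on $[0,T]\times\R$, and
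\begin{align}
\|F_tu_o\|_T&\le C_6\,(\|u_o\|_T+T),\label{eq:P1}\\
|F_tu_o(x)-u_o(x)|&\le C\,\big(\tv(u_o;[x-t,x+t])+t\big)\quad\text{for a.e. }x.\label{eq:P2}
\end{align}
For~\eqref{eq:P2}, localize to intervals shrinking to $[x-t,x+t]$, with $\bar u=u_o(x)$.

The estimate in~(4) follows from~\eqref{eq:P1} and the equation. For $x_2-x_1\le T$, \eqref{eq:lip} is Proposition~\ref{prop:lip} with $I=[x_1-t,x_2+t]$. A longer interval is split into pieces of length between $T/2$ and $T$, whose enlargements have bounded overlap.

Set $\delta_2=\delta_1/(2C_6)$ and assume from now on that $T\le\delta_2$. Then $F_t$ maps $\mathcal U_{\delta_2}$ into $\mathcal U_{\delta_1}$. Uniqueness for localized problems gives
\begin{equation}\label{eq:P3}
F_tF_{t'}u_o=F_{t+t'}u_o\qquad\text{for }u_o\in\mathcal U_{\delta_2},\ t+t'\le T.
\end{equation}
No constant in these estimates depends on $\beta$.

\smallskip
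\emph{Existence for $\beta\in\mathcal B$.} Take Lipschitz functions $\beta_\nu\to\beta$ in $\mathcal B$, for instance the Yosida approximations. Apply Helly's theorem on a countable subset of $\mathcal U_{\delta_1}$ that is dense in $\Lloc$, and then use~\eqref{eq:lip}. Along a subsequence, $F^{\beta_\nu}_tu_o$ converges in $\Lloc$, uniformly in $t$, for every $u_o\in\mathcal U_{\delta_1}$. The limit $F$ inherits the estimates in~(3) and~(4), as well as \eqref{eq:P1}--\eqref{eq:P3}.

Let $u_\nu\to u$ be one of these sequences of trajectories, and let $b$ be a weak$^*$ limit of $b_\nu=\beta_\nu(\varphi(u_\nu))$. Then~\eqref{eq:def} passes to the limit. Given $(y,y')\in\beta$, choose $(y_\nu,y_\nu')\in\beta_\nu$ converging to it. The inequality $(b_\nu-y'_\nu)(\varphi(u_\nu)-y_\nu)\ge0$ yields $(b-y')(\varphi(u)-y)\ge0$ a.e. By maximality, $b\in\beta(\varphi(u))$ a.e. So $u$ is an entropy solution.

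\smallskip
\emph{Uniqueness.} Let $u$ be any entropy solution with values in $\mathcal U_{\delta_2}$, and set $\tu(\tau+t)=F_tu(\tau)$. Condition~(a) in Lemma~\ref{lem:local} holds with no error, and~(b) is~\eqref{eq:P2}. To check~(c), rescale $\tu$ around $(\tau,y)$. The rescaled functions are compact and their sources tend to zero uniformly. Each limit is a homogeneous entropy solution with small variation and Riemann data. By~\cite[Theorem~1.1]{BD}, every weak solution with small variation and admissible shocks is a trajectory of $S$. So the limit is the Lax solution, and~(c) holds.

By Lemma~\ref{lem:local}, \eqref{eq:lip} and~\eqref{eq:P3}, the map $\tau\mapsto F_{\bar t-\tau}u(\tau)$ is Lipschitz in $\Lloc$ and has zero right derivative a.e.\ on $[0,\bar t\,]$. Hence $u(\bar t\,)=F_{\bar t}\,u(0)$ for every $\bar t\le T$.

Now fix $\mathcal L\ge2C_6$ larger than the constants obtained for~(3) and~(4), and take $\delta=\delta_2/\mathcal L$. This proves (1)--(4). Finally, let $\beta_\nu\to\beta$ be any sequence in $\mathcal B$. The trajectories $F^{\beta_\nu}_tu_o$ are compact. By the argument above, every limit is an entropy solution for $\beta$ with values in $\mathcal U_{\mathcal L\delta}$. Thus~(5) follows from~(2).
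\end{proof}

\end{document}
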